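# Growth and mixing via one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frączek and Polterovich bounded the growth of the Lipschitz constants of the iterates of a measure-preserving map from below in terms of its rate of mixing. We prove their theorem, with the same constant, using only Pythagoras' theorem and one application of the Cauchy–Schwarz inequality. The argument also gives more. Square-summable correlations suffice for growth of order $n^{1/d}$, the exponent $\nu/d$ for correlations $O(n^{-\nu})$ doubles when $\nu<1/2$, and the universal lower bound $(\log n)^{1/d}$ is always exceeded by a factor tending to infinity.

## 1. Statements

Let $(M,\rho)$ be a compact metric space with a Borel probability measure $\mu$. Let $\phi$ be a bi-Lipschitz homeomorphism of $M$ preserving $\mu$, and put
$$\widehat\Gamma_n=\max_{1\le i\le n}\max\{\operatorname{Lip}(\phi^i),\operatorname{Lip}(\phi^{-i})\}.$$
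Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of real $L^2$. Fix a Lipschitz function $f$ with zero mean and $\|f\|=1$, and put
$$c_k=(f\circ\phi^k,f),\qquad L_n=\operatorname{Lip}(f)\,\widehat\Gamma_n .$$
Since $f$ is not constant, $\operatorname{Lip}(f)>0$ and $\widehat\Gamma_n\ge1$. The functions $f\circ\phi^i$, $0\le i\le n$, are $L_n$-Lipschitz unit vectors with $(f\circ\phi^i,f\circ\phi^j)=c_{|i-j|}$.

A *$\delta$-net* is a subset of $M$ such that every point of $M$ is within distance $\delta$ of one of its points. The dimension hypothesis [FP, Condition 1.3] is that, for some $\kappa,d>0$, there are $\delta$-nets with at most $\kappa\delta^{-d}$ points. We need it only in the following form.

> **(N)** For every integer $q\ge1$, the space $M$ has a $(\kappa/q)^{1/d}$-net with at most $q$ points.

Here is the main theorem of Frączek and Polterovich.

**Theorem 1** ([FP, Theorem 1.8]). *Assume* (N), *and let $|c_k|\le a_k$ for all $k\ge1$. If $n,v$ are positive integers with*
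$$\sum_{k:\ 0<kv\le n}a_{kv}\le\frac14, \tag{1}$$
*then*
$$\widehat\Gamma_n\ \ge\ \frac{1}{2\kappa^{1/d}\operatorname{Lip}(f)}\left\lfloor\frac{n}{2v}\right\rfloor^{1/d}. \tag{2}$$
*In particular, if $\sum a_k<\infty$, then $\widehat\Gamma_n\ge \mathrm{const}\cdot n^{1/d}$.*

In [FP] this is stated for $v=v(n)$ an *adjoint sequence*, meaning one that satisfies (1) and $n/v(n)\to\infty$. The second condition is not needed for (2).

### Previous work

The only proof of Theorem 1 that I know of is the original one [FP, §3]. After choosing a net and the functions $f\circ\phi^{iv}$, it uses:

1. a compactness argument showing that the iterates of $f$ are linearly independent (Lemma 3.3);
2. a lower Riesz bound for their linear combinations (Lemma 3.2);
3. a dimension count for the space $W$ of combinations vanishing on the net;
4. the quoted fact that $W$ contains some $h\ne0$ with $\|h\|_\infty\ge\sqrt{\dim W}\,\|h\|$;
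5. an upper and a lower estimate of $\operatorname{Lip}(h)$.

From Theorem 1, Frączek and Polterovich deduce $\widehat\Gamma_n\ge\mathrm{const}\cdot n^{\nu/d}$ when $c_k=O(k^{-\nu})$ and $0<\nu<1$ (Corollary 1.9). They ask for the sharp exponent (Remark 6.2). By a separate argument, using a Kolmogorov–Tikhomirov entropy estimate, they show that $c_k\to0$ alone gives $\widehat\Gamma_n\ge\mathrm{const}\cdot(\log n)^{1/d}$ (Corollary 1.4).

Nikolski and Volberg [NV, Theorem 3.1] prove related dimension-dependent estimates for Bessel sequences on Euclidean cubes. These do not contain Theorem 1.

### What is new

The main contribution is the proof of Theorem 1 in Section 2. It keeps the net and the functions $f\circ\phi^{iv}$ from [FP], and replaces all five steps above by Pythagoras' theorem and one Cauchy–Schwarz inequality. It uses no other result.

The same inequality gives two improvements, which to my knowledge are new. Neither is needed for Theorem 1.

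**Theorem 2.** *Assume* (N). *Then* (2) *holds, with no hypothesis on the correlations, when $v$ is replaced by*
$$S_n=1+2\sum_{k=1}^{n-1}c_k^2 .$$
*In particular, $\sum c_k^2<\infty$ implies $\widehat\Gamma_n\ge\mathrm{const}\cdot n^{1/d}$. If $c_k=O(k^{-\nu})$, then for $n\ge2$*
$$\widehat\Gamma_n\ge\mathrm{const}\cdot\begin{cases}n^{2\nu/d},&0<\nu<1/2,\\ (n/\log n)^{1/d},&\nu=1/2,\\ n^{1/d},&\nu>1/2.\end{cases}$$

**Theorem 3.** *Assume* (N). *If $c_k\to0$, then $\widehat\Gamma_n/(\log n)^{1/d}\to\infty$.*

The linear algebra is classical. Inequality (4) below, and its use with tensor powers, is the argument behind Welch's bounds [W]; see also Alon [A]. The idea of bounding the average projection of an orbit onto a finite-dimensional subspace is familiar from the work of Guarneri [G] and Last [L] on quantum transport.

## 2. Proof of Theorem 1

The idea is that functions with small Lipschitz constant lie close to a low-dimensional space of step functions, and many almost orthogonal vectors cannot all do so.

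**Lemma.** *Suppose $M$ has a $\delta$-net with at most $q$ points. If $g_1,\dots,g_N$ are $L$-Lipschitz functions with $\|g_i\|=1$, then*
$$N(1-L^2\delta^2)\le\Big(q\sum_{i,j}(g_i,g_j)^2\Big)^{1/2}.$$

*Proof.* Assign each point of $M$ to the first net point within distance $\delta$ of it. This splits $M$ into at most $q$ Borel cells. Let $e_1,\dots,e_r$, where $r\le q$, be the normalized indicator functions of the cells of positive measure. They are orthonormal.

Replacing $g_i$ on each cell by its value at the corresponding net point changes it by at most $L\delta$. So $g_i$ is within $L^2$-distance $L\delta$ of the span of the $e_k$. By Pythagoras' theorem,
$$1-L^2\delta^2\le\sum_k(g_i,e_k)^2. \tag{3}$$

Put $G(x,y)=\sum_i g_i(x)g_i(y)$ and $E(x,y)=\sum_k e_k(x)e_k(y)$. Expanding the products and applying Cauchy–Schwarz in $L^2(\mu\times\mu)$, we get
$$\sum_{i,k}(g_i,e_k)^2=(E,G)\le\|E\|\,\|G\|=\Big(r\sum_{i,j}(g_i,g_j)^2\Big)^{1/2}. \tag{4}$$
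Now sum (3) over $i$. ∎

*Proof of Theorem 1.* Let $q=\lfloor n/(2v)\rfloor$. We may assume $q\ge1$. Take $\delta=(\kappa/q)^{1/d}$ and $g_i=f\circ\phi^{iv}$ for $1\le i\le 2q$. By (1) we have $\sum_{0<k<2q}c_{kv}^2\le(1/4)^2$, so
$$\sum_{i,j}(g_i,g_j)^2\le2q\Big(1+\frac{2}{16}\Big)=\frac{9q}{4}.$$
The Lemma gives $2q(1-L_n^2\delta^2)\le3q/2$. Hence $L_n\delta\ge1/2$, which is (2).

If $\sum a_k<\infty$, then any $v$ with $\sum_{k\ge v}a_k\le1/4$ satisfies (1) for all $n$. The last assertion follows from (2) for $n\ge2v$, and from $\widehat\Gamma_n\ge1$ for $n<2v$. ∎

The same lines prove the theorem on almost orthonormal systems [FP, Theorem 3.1], without its assumption of linear independence.

## 3. Proof of Theorem 2

Unlike the original argument, the Lemma does not need the Gram matrix of the $g_i$ to be invertible. So there is no need to pass to every $v$-th iterate.

Let $q=\lfloor n/(2S_n)\rfloor$, and again assume $q\ge1$. Take $\delta=(\kappa/q)^{1/d}$ and $g_i=f\circ\phi^i$ for $1\le i\le n$. Then $\sum_{i,j}(g_i,g_j)^2\le nS_n$, and the Lemma gives
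$$1-L_n^2\delta^2\le\sqrt{qS_n/n}\le\frac1{\sqrt2}<\frac34.$$
So $L_n\delta\ge1/2$, which is the first assertion.

Together with $\widehat\Gamma_n\ge1$, this yields $\widehat\Gamma_n\ge\mathrm{const}\cdot(n/S_n)^{1/d}$ for all $n$. If $\sum c_k^2<\infty$, then $S_n$ is bounded. If $c_k=O(k^{-\nu})$, then $S_n$ is $O(n^{1-2\nu})$, $O(\log n)$ or $O(1)$ in the three respective cases. ∎

## 4. Mixing without a rate

*Proof of Theorem 3.* Fix an integer $K\ge1$ and put $B=5(K+1)$. Choose $v$ such that $c_k^2\le1/(2B)$ for all $k\ge v$. For $n\ge v$ put
$$N=\lfloor n/v\rfloor,\qquad q=\lceil\kappa(2L_n)^d\rceil,\qquad m=\lceil q/K\rceil .$$
Take $\delta=(\kappa/q)^{1/d}$, so that $L_n\delta\le1/2$, and take $g_i=f\circ\phi^{iv}$ for $1\le i\le N$. Let $V$ be the span of the $e_k$ from the proof of the Lemma, and let $P$ be the orthogonal projection onto $V$. By (3), $\|Pg_i\|^2\ge3/4$.

Let $U\subset L^2(M^m,\mu^m)$ be the space of symmetric tensors in $V^{\otimes m}$. Then
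$$\dim U\le\binom{q+m-1}{m}\le\Big(\frac{e(q+m)}{m}\Big)^m\le\big(e(K+1)\big)^m .$$
The projection of $g_i^{\otimes m}$ onto $V^{\otimes m}$ is $(Pg_i)^{\otimes m}$. This tensor lies in $U$, so it is also the projection onto $U$. Its squared norm is at least $(3/4)^m$.

Inequality (4) holds for any finite family of functions and any finite orthonormal family. Apply it to the functions $g_i^{\otimes m}$ and an orthonormal basis of $U$. Since $(g_i^{\otimes m},g_j^{\otimes m})=(g_i,g_j)^m$, squaring gives
$$N^2(3/4)^{2m}\le\big(e(K+1)\big)^m\big(N+N^2(2B)^{-m}\big).$$
As $16e/9<5$, this implies $1\le B^m/N+2^{-m}$. Therefore $N\le2B^m\le2B^{q/K+1}$, and so
$$\liminf_{n\to\infty}\frac{q}{\log n}\ge\frac{K}{\log(5K+5)} .$$
The number $q$ does not depend on $K$. Letting $K\to\infty$ gives $q/\log n\to\infty$. Since $q\le\kappa(2L_n)^d+1$, the theorem follows. ∎

**Spaces that need not satisfy (N).** Frączek and Polterovich also state their rate-free bound for general compact spaces. Let $D(R)$ be the least number of uniform balls of radius $0.7$ that cover the set of zero-mean $R$-Lipschitz functions bounded by $\|f\|_\infty$. For large $t$, put $\tau(t)=\sup\{R\ge0:D(R)\le t\}$. Their Theorem 1.2 says that if $c_k\to0$, then $L_n\ge\tau(\alpha n)$ for some $\alpha>0$ and all large $n$.

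For completeness, here is a proof. It is their pigeonhole argument in direct form, and I claim no novelty for it. Choose $v$ with $c_k<0.02$ for all $k\ge v$. The functions $f\circ\phi^{iv}$, $0\le i\le\lfloor n/v\rfloor$, are more than $\sqrt{2-0.04}=1.4$ apart in $L^2$, hence also in the uniform norm. So $D(L_n)>n/v$. As $D$ is nondecreasing, $\tau(n/v)\le L_n$. ∎

## 5. How sharp is Theorem 2?

This is the only section that relies on outside results.

For every $d>0$, the Rudin–Shapiro example [FP, Theorem 7.1] satisfies (N), has $c_k=0$ for all $k\ge1$, and has $\widehat\Gamma_n=O(n^{1/d})$. So Theorem 2 is sharp for $\nu>1/2$, and sharp up to the logarithm for $\nu=1/2$. Thus the exponent asked for in [FP, Remark 6.2] is $1/d$ when $\nu\ge1/2$.

For $\nu<1/2$, the next example shows that the factor $2$ in $2\nu/d$ cannot be replaced by a larger constant independent of $d$.

**Proposition 4.** *Let $d\ge2$ and $0<2\nu<\gamma<1$. There is a system satisfying* (N) *with $c_k=O(k^{-\nu})$ and $\widehat\Gamma_n\le1+n^{\gamma/(d-1)}$.*

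*Proof.* We use a theorem of Kahane [K, Chapter 17]. Suppose a probability measure $\theta$ on $[0,1]$ satisfies $\theta(I)\le C|I|^\beta$ for all intervals $I$. Then its image $\sigma$ under one-dimensional Brownian motion almost surely satisfies $\widehat\sigma(\xi)=O(|\xi|^{-\beta}\sqrt{\log|\xi|})$ as $|\xi|\to\infty$.

Choose $\beta$ with $\nu<\beta<\gamma/2$, and let $\theta$ be the natural measure on a self-similar Cantor set of dimension $\beta$. Let $A\subset\mathbb R$ and $\sigma$ be the images of this set and of $\theta$ under a typical Brownian path. Then $\widehat\sigma(k)=O(k^{-\nu})$. The path is Hölder with exponent $\beta/\gamma<1/2$, so $A$ has $\varepsilon$-nets with $O(\varepsilon^{-\gamma})$ points as $\varepsilon\to0$.

Put $s=\gamma/(d-1)<1$, and write $|t|_{\mathbb T}$ for the distance from $t$ to $\mathbb Z$. Equip $M=A\times\mathbb R/\mathbb Z$ with the measure $\sigma\times\mathrm{Leb}$ and the metric $\max\{|x-x'|^s,|z-z'|_{\mathbb T}\}$. This space has $\delta$-nets with $O(\delta^{-\gamma/s-1})=O(\delta^{-d})$ points, so (N) holds for a suitable $\kappa$.

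Take $\phi(x,z)=(x,z+x)$ and $f(x,z)=\sqrt2\cos2\pi z$. Then
$$c_k=\int\cos(2\pi kx)\,d\sigma(x)=O(k^{-\nu}).$$
Finally, $|t|_{\mathbb T}\le|t|^s$ for all real $t$, so $\operatorname{Lip}(\phi^{\pm n})\le1+n^s$. ∎

For $\nu<1/2$ and $d\ge2$, the sharp exponent therefore lies between $2\nu/d$ and $2\nu/(d-1)$. Its exact value is not determined here.

## References

[A] N. Alon, *Perturbed identity matrices have high rank: proof and applications*, Combin. Probab. Comput. 18 (2009), 3–15.

[FP] K. Frączek and L. Polterovich, *Growth and mixing*, J. Mod. Dyn. 2 (2008), 315–338; arXiv:0706.0954. Numbering refers to the arXiv version.

[G] I. Guarneri, *Spectral properties of quantum diffusion on discrete lattices*, Europhys. Lett. 10 (1989), 95–100.

[K] J.-P. Kahane, *Some Random Series of Functions*, 2nd ed., Cambridge University Press, 1985.

[L] Y. Last, *Quantum dynamics and decompositions of singular continuous spectra*, J. Funct. Anal. 142 (1996), 406–445.

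[NV] N. Nikolski and A. Volberg, *Sign intermixing for Riesz bases and frames measured in the Kantorovich–Rubinstein norm*, arXiv:2011.09411.

[W] L. R. Welch, *Lower bounds on the maximum cross correlation of signals*, IEEE Trans. Inform. Theory 20 (1974), 397–399.
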